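\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}

\title{Latin squares, powers of two and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Latin square of order $n$ is an $n\times n$ array in which each of $n$ symbols occurs once in every row and once in every column. All known values of the number $L_n$ of such squares contain a strikingly large power of $2$. Alter asked in 1975 how large this power is, and the lower bounds for its exponent known to us are linear in $n$. We prove that $2^{\lfloor n^2/4\rfloor}$ divides $L_n$, so that the exponent is $n^{2+o(1)}$. This is a case of a divisibility theorem for factorizations of the identity through three Young subgroups. The proof deforms the count into a trace on the Hecke algebra of the symmetric group, and locates the Young symmetrizers in a small lattice over the ring of rational functions regular at $q=-1$.
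\end{abstract}

\maketitle

\section{Introduction}

An $r\times n$ \emph{Latin rectangle} is an array with $r$ rows and $n$ columns, filled with the symbols $1,\ldots,n$ so that no symbol is repeated in a row or in a column. When $r=n$, it is a \emph{Latin square} of order $n$. Each row and each column of a Latin square is a permutation, and the square is \emph{even} or \emph{odd} according to the product of the signs of these $2n$ permutations. It is \emph{reduced} if its first row and first column are increasing, as in Figure \ref{fig:latin}.

\begin{figure}[ht!]
\centering
$\begin{array}{|c|c|c|c|}
\hline 1&2&3&4\\ \hline 2&4&1&3\\ \hline 3&1&4&2\\ \hline 4&3&2&1\\ \hline
\end{array}$
\caption{A reduced Latin square of order $4$}
\label{fig:latin}
\end{figure}

We write $L_n$ for the number of Latin squares of order $n$ and $R_n$ for the number of reduced ones, so that $L_n=n!\,(n-1)!\,R_n$. The values of $R_n$ for $4\le n\le 11$, collected in \cite{MW}, are
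\[
2^2,\quad 2^3\cdot 7,\quad 2^6\cdot 3\cdot 7^2,\quad 2^{10}\cdot 3\cdot 5\cdot 1103,\quad 2^{17}\cdot 3\cdot 1361291,\quad 2^{21}\cdot 3^2\cdot 5231\cdot 3824477,
\]
\[
2^{28}\cdot 3^2\cdot 5\cdot 31\cdot 37\cdot 547135293937,\qquad 2^{35}\cdot 3^4\cdot 5\cdot 2801\cdot 2206499\cdot 62368028479 .
\]

Alter \cite{Alt} asked whether increasing powers of $2$ divide $R_n$, and what the highest such power is. McKay and Wanless \cite{MW} answered the first question by showing that $\lfloor n/2\rfloor!$ divides $R_n$, with a slight improvement for odd $n$. Stones and Wanless \cite{SW} found further divisors and extended these results to rectangles; see also the survey \cite{Sto}. These theorems come from group actions. Writing $v_2$ for the $2$-adic valuation, they give lower bounds for $v_2(L_n)$ that are linear in $n$, and we know of no earlier superlinear bound. Such bounds fall far short of the data and do not account for the special role of the prime $2$.

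We show that $v_2(L_n)$ grows at least quadratically. The natural setting for the result is a more general counting problem in the symmetric group $S_N$.

\begin{definition}
Split $\{1,\ldots,N\}$ into $k$ nonempty blocks. The permutations that map every block to itself form a \emph{Young subgroup with $k$ blocks}. Let $G_1,G_2,G_3$ be Young subgroups of $S_N$, and let $\eps=(\eps_1,\eps_2,\eps_3)$, where each $\eps_i$ is either the trivial character or the sign character of $S_N$. We set
\[
F_\eps(G_1,G_2,G_3)=\sum_{\substack{g_i\in G_i\\ g_1g_2g_3=1}}\eps_1(g_1)\,\eps_2(g_2)\,\eps_3(g_3).
\]
\end{definition}

For instance, the $N=n^2$ cells of a fixed Latin square can be grouped by row, by column or by symbol. We will see that these three groupings, with trivial characters, give $F_\eps=L_n$.

\begin{theorem}\label{thm:main}
Let $G_1,G_2,G_3$ be Young subgroups of $S_N$ with $k_1,k_2,k_3$ blocks. For every $\eps$,
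\[
v_2\big(F_\eps(G_1,G_2,G_3)\big)\ \ge\ \left\lfloor N-\frac{k_1^2+k_2^2+k_3^2}{4}\right\rfloor .
\]
\end{theorem}

\begin{corollary}\label{cor:latin}
Let $n\ge 1$.
\begin{enumerate}
\item The number $L_n$ is divisible by $2^{\lfloor n^2/4\rfloor}$.
\item So is the difference between the numbers of even and odd Latin squares of order $n$.
\item For $0\le r<n$, the number of completions of any given $r\times n$ Latin rectangle to a Latin square has $2$-adic valuation at least $\lfloor (n^2-2nr-r^2)/4\rfloor$.
\end{enumerate}
\end{corollary}

The difference in (2) is the one that the Alon--Tarsi conjecture \cite{AT} predicts to be nonzero for even $n$. The following table compares (1) with the divisor coming from \cite{MW} and with the true values.
\[
\begin{array}{c|cccccccccc}
n&2&3&4&5&6&7&8&9&10&11\\ \hline
v_2\big(n!\,(n-1)!\,\lfloor n/2\rfloor!\big)&1&2&5&7&8&9&14&17&18&19\\
\lfloor n^2/4\rfloor&1&2&4&6&9&12&16&20&25&30\\
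v_2(L_n)&1&2&6&9&13&18&28&35&43&51
\end{array}
\]

Our work is motivated by that of Labelle and Dimitrov \cite{LD}, who explained a similar excess of powers of $2$ in the enumeration of chess tableaux. They write their count as an inner product in the basic representation of $\widehat{\mathfrak{sl}}_2$. They then show that the two vectors lie in an unexpectedly small lattice over a local ring, and bound the form on the whole lattice by diagonalizing it. Our proof has three similar steps in the Hecke algebra near $q=-1$, with the canonical trace in the role of the inner product.

Some other ingredients also have precedents. Huang and Rota \cite{HR} related signed counts of Latin squares to invariant theory. Fayers \cite{Fay} used signed colorings of graphs to study the powers of a prime dividing the Gram matrix of a Specht module. The cyclotomic factors of the corresponding Gram matrices for Hecke algebras are studied in \cite{JM,KM}. The main new ingredient here is Theorem \ref{thm:Delta}.

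\begin{remark}
Since $L_n\le n^{n^2}$, we have
\[
\lfloor n^2/4\rfloor\le v_2(L_n)\le n^2\log_2 n .
\]
Also $v_2(R_n)\ge\lfloor n^2/4\rfloor-2n+3$ for $n\ge2$, because $v_2(m!)\le m-1$. Thus the exponent in Alter's second question is $n^{2+o(1)}$, and its order of growth is determined up to a factor $\log n$. We do not determine its exact value, and the table suggests that the constant $1/4$ is not optimal.
\end{remark}

Section \ref{sec:objects} recalls the Hecke algebra, its trace, its symmetrizers and its Jucys--Murphy elements, and states the published results that we use. In Section \ref{sec:study}, we define lattices $\Delta_k$, prove that $\Delta_k$ contains every symmetrizer with $k$ blocks, and show that the trace of a product of three such lattices vanishes to high order at $q=-1$. Setting $q=1$ then gives Theorem \ref{thm:main}.

\section{The main objects}\label{sec:objects}

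The facts about Hecke algebras quoted in this section are standard. Our references are \cite{GP} and \cite{Mat}.

\subsection{The ring $\OO$}

Let $K=\QQ(q)$, and let $\nu(f)$ be the order of vanishing of $f\in K$ at $q=-1$, with $\nu(0)=\infty$. The ring $\OO=\{f\in K:\nu(f)\ge0\}$ is a discrete valuation ring with uniformizer $\pi=1+q$. Both $q$ and $q-1$ are units of $\OO$.

For $m\in\ZZ$, put $[m]=(q^m-1)/(q-1)$, and for $m\ge0$ put $[m]!=[1][2]\cdots[m]$. Then $\nu([m])$ is $0$ for odd $m$ and $1$ for even $m\ne0$. In particular,
\begin{equation}\label{eq:factorial}
\nu([m]!)=\lfloor m/2\rfloor .
\end{equation}

\subsection{The Hecke algebra and its trace}

\begin{definition}
The \emph{Hecke algebra} $H_N$ is the $\OO$-algebra with generators $T_1,\ldots,T_{N-1}$ and relations
\[
(T_i-q)(T_i+1)=0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad T_iT_j=T_jT_i\quad(|i-j|\ge2).
\]
We write $KH_N=K\otimes_\OO H_N$.
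\end{definition}

For $w\in S_N$, let $T_w$ be the product of the generators along a reduced word for $w$, and let $\ell(w)$ be the length of that word. The $T_w$ form an $\OO$-basis of $H_N$. Their $\ZZ[q]$-span is a subring, which becomes the group ring $\ZZ S_N$ at $q=1$.

We regard $H_{N-1}$ as a subalgebra of $H_N$. For $a\ge0$, we write $\iota_a:H_m\to H_{a+m}$ for the homomorphism $T_i\mapsto T_{a+i}$. Its image commutes with $H_a$. We will also use the homomorphism $\ind:H_N\to\OO$ given by $T_i\mapsto q$, and the automorphism $\#$ of $H_N$ given by
\[
T_i^\#=-qT_i^{-1}=q-1-T_i .
\]
The latter preserves the $\ZZ[q]$-span of the $T_w$, and becomes $w\mapsto\sgn(w)\,w$ at $q=1$.

Let $\tau:KH_N\to K$ extract the coefficient of the identity in the basis $\{T_w\}$. The value $\tau(T_uT_w)$ is $q^{\ell(w)}$ if $uw=1$ and $0$ otherwise \cite[Chapter 1]{Mat}. Hence every $\OO$-linear map $H_N\to\OO$ has the form $y\mapsto\tau(zy)$ for some $z\in H_N$.

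For a cell $s=(i,j)$ in the Young diagram of a partition $\lam$, let $c(s)=j-i$ be its content and $h(s)$ its hook length. The next theorem diagonalizes $\tau$; see \cite[Chapter 3]{Mat} and \cite[Chapters 7, 9 and 10]{GP}.

\begin{theorem}\label{thm:schur}
The algebra $KH_N$ is split semisimple. Its simple modules are the Specht modules $S^\lam$ for $\lam\vdash N$, and $S^{(N)}$ is the one-dimensional module $\ind$. The character $\chi^\lam$ of $S^\lam$ maps $H_N$ into $\OO$, and
\[
\tau=\sum_{\lam\vdash N}\frac{\chi^\lam}{\gamma_\lam},\qquad\text{where}\quad \gamma_\lam=q^{-\sum_i(i-1)\lam_i}\prod_{s\in\lam}[h(s)] .
\]
\end{theorem}

\subsection{Symmetrizers}

A composition $\mu=(\mu_1,\ldots,\mu_k)$ of $N$ with positive parts determines the Young subgroup $S_\mu$ whose blocks are consecutive intervals of lengths $\mu_1,\ldots,\mu_k$. Its \emph{symmetrizer} is
\[
x_\mu=\sum_{w\in S_\mu}T_w ,
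\]
and $\ind(x_\mu)=[\mu_1]!\cdots[\mu_k]!$. We abbreviate $x_{(N)}$ to $x_N$. This element satisfies $yx_N=x_Ny=\ind(y)\,x_N$ for all $y\in H_N$. So it acts by $[N]!$ on $S^{(N)}$ and by $0$ on the other simple modules.

We need the following part of Murphy's basis theorem \cite{Mur}, \cite[Chapter 3]{Mat}.

\begin{theorem}\label{thm:murphy}
The algebra $H_N$ has an $\OO$-basis consisting of elements of the form $T_ux_\lam T_w$, with $\lam\vdash N$ and $u,w\in S_N$, which includes every $x_\lam$. For each $k$, the basis elements for which $\lam$ has at most $k$ parts span a two-sided ideal $J_k$. Moreover, $x_\lam$ acts on $S^\lam$ by a nonzero operator.
\end{theorem}

The statement about $J_k$ is usually given for any set of partitions that is closed upward in the dominance order. The partitions with at most $k$ parts form such a set.

\subsection{Jucys--Murphy elements}

Define $X_i\in H_i$ by
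\[
X_1=1,\qquad X_{i+1}=q^{-1}T_iX_iT_i .
\]
An immediate induction gives $X_i^\#=X_i^{-1}$. The following is part of the seminormal form \cite[Chapter 3]{Mat}, which is stated there for the elements $(X_i-1)/(q-1)$.

\begin{theorem}\label{thm:JM}
The module $S^\lam$ has a basis indexed by the standard tableaux of shape $\lam$. The element $X_i$ multiplies the basis vector of a tableau by $q^{c(s)}$, where $s$ is the cell containing $i$.
\end{theorem}

\begin{definition}
For $k\ge1$, let
\[
Y_{k,i}=\frac{q^kX_i-1}{q-1}\in H_i,\qquad C_{k,N}=Y_{k,1}Y_{k,2}\cdots Y_{k,N}\in H_N,
\]
with $C_{k,0}=1$.
\end{definition}

By Theorem \ref{thm:JM}, the elements $C_{k,N}$ and $C_{k,N}^\#$ act on $S^\lam$ by the scalars
\begin{equation}\label{eq:eigen}
\prod_{s\in\lam}[k+c(s)]\qquad\text{and}\qquad\prod_{s\in\lam}[k-c(s)]
\end{equation}
respectively. Hence they are central. If $\lam$ has more than $k$ parts, it has a cell of content $-k$, so $C_{k,N}$ annihilates $S^\lam$. In particular, $C_{1,N}$ and $x_N$ act in the same way on every simple module, and therefore
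\begin{equation}\label{eq:C1}
x_N=C_{1,N},\qquad x_{a+1}=x_a\,Y_{1,a+1}.
\end{equation}

\begin{remark}
At $q=1$, the element $C_{k,N}$ becomes Jucys' sum $\sum_w k^{\mathrm{cyc}(w)}w$, where $\mathrm{cyc}$ counts cycles \cite{Juc}. Its inverse is the Weingarten function, which computes integrals over the unitary group $U(k)$ \cite{CS}. The induction in the next section is modelled on integrating over $U(k)$ one column at a time, but the proofs do not use this interpretation.
\end{remark}

\section{Study of the Hecke algebra near $q=-1$}\label{sec:study}

About half of the factors in each product \eqref{eq:eigen} vanish at $q=-1$, so $C_{k,N}$ is very small in every simple module. We will show that a symmetrizer with $k$ blocks is a multiple of $C_{k,N}$, up to a denominator that depends on $k$ but not on $N$.

\begin{definition}
For $k\ge1$, let
\[
\Delta_k=\pi^{-\lfloor k^2/4\rfloor}\,C_{k,N}\,H_N\ \subset\ KH_N .
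\]
Since $C_{k,N}$ is central, $\Delta_k$ is stable under left and right multiplication by $H_N$. The same holds for its image $\Delta_k^\#$ under $\#$.
\end{definition}

\subsection{Symmetrizers lie in $\Delta_k$}

We begin with two lemmas. The first treats a single block, and is the only place where denominators arise.

\begin{lemma}\label{lem:one-block}
For all $k,N\ge1$, we have $\pi^{\lfloor k/2\rfloor}x_N\in C_{k,N}H_N$.
\end{lemma}

\begin{proof}
Put $t=\lceil (N-k)/2\rceil$, which may be negative. If $\lam\vdash N$ has at most $k$ parts, then by \eqref{eq:factorial},
\[
\nu\big(\ind(T_ux_\lam T_w)\big)=\sum_i\lfloor\lam_i/2\rfloor\ge\frac{N-k}{2}.
\]
The left side is an integer, so it is at least $t$. Thus $\pi^{-t}\ind$ maps $J_k$ into $\OO$. Since $J_k$ is spanned by part of a basis of $H_N$, this map extends to an $\OO$-linear map $H_N\to\OO$. Hence there is $z\in H_N$ such that
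\[
\tau(zy)=\pi^{-t}\ind(y)\qquad\text{for all }y\in J_k .
\]
We also have $\tau(x_Ny)=\ind(y)$, because $\tau(x_N)=1$. So the element $z'=x_N-\pi^tz$ of $KH_N$ satisfies $\tau(z'y)=0$ for all $y\in KJ_k$.

Suppose that $\lam$ has at most $k$ parts. The two-sided ideal $KJ_k$ contains $x_\lam$, which is nonzero on $S^\lam$. It therefore contains the whole simple factor $\End_K(S^\lam)$ of $KH_N$. On that factor, $\tau$ is a nonzero multiple of the matrix trace, so $z'$ annihilates $S^\lam$. All the remaining simple modules are annihilated by $C_{k,N}$. We conclude that $C_{k,N}z'=0$. Using \eqref{eq:eigen} for $\lam=(N)$, this reads
\[
\pi^{-t}\,\frac{[N+k-1]!}{[k-1]!}\;x_N=C_{k,N}\,z .
\]
Finally, $\lfloor(N+k-1)/2\rfloor=t+k-1$, so the scalar on the left has valuation
\[
-t+(t+k-1)-\lfloor (k-1)/2\rfloor=\lfloor k/2\rfloor .
\]
It is thus a unit multiple of $\pi^{\lfloor k/2\rfloor}$.
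\end{proof}

\begin{lemma}\label{lem:add-block}
Let $k\ge2$ and $N\ge a\ge1$. The element
\[
B_{a,N}=x_a\,\iota_a(C_{k-1,N-a})
\]
satisfies $\pi^{\lfloor k/2\rfloor}B_{a,N}\in C_{k,N}H_N$.
\end{lemma}

\begin{proof}
We use induction on $N-a$. For $N=a$, this is Lemma \ref{lem:one-block}. Let $N>a$, and put
\[
U=T_{N-1}T_{N-2}\cdots T_{a+1},\qquad U'=T_{a+1}\cdots T_{N-2}T_{N-1},
\]
both products being empty if $N=a+1$. The recursion defining the $X_i$ gives
\[
X_N=q^{a+1-N}\,UX_{a+1}U',\qquad \iota_a(X_{N-a})=q^{a+1-N}\,UU' .
\]
Subtracting, we find
\[
Y_{k,N}-\iota_a(Y_{k-1,N-a})=\frac{q^kX_N-q^{k-1}\iota_a(X_{N-a})}{q-1}=q^{k+a-N}\,U\,Y_{1,a+1}\,U' .
\]
Multiply on the left by $x_a$, which commutes with $U$, and apply \eqref{eq:C1}. The result is
\begin{equation}\label{eq:step}
x_a\,\iota_a(Y_{k-1,N-a})=x_aY_{k,N}-q^{k+a-N}\,Ux_{a+1}U' .
\end{equation}

The braid relations give $T_iU=UT_{i+1}$ for $a+1\le i\le N-2$. Hence $\iota_a(y)\,U=U\,\iota_{a+1}(y)$ for every $y\in H_{N-a-1}$. Take $y=C_{k-1,N-a-1}$ and multiply \eqref{eq:step} on the left by $\iota_a(y)$. As $\iota_a(y)$ commutes with $x_a$ and $\iota_{a+1}(y)$ commutes with $x_{a+1}$, we obtain
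\begin{equation}\label{eq:recursion}
B_{a,N}=B_{a,N-1}\,Y_{k,N}-q^{k+a-N}\,U\,B_{a+1,N}\,U' .
\end{equation}

The induction hypothesis applies to both $B_{a,N-1}$ and $B_{a+1,N}$. By centrality, it lets us write
\[
\pi^{\lfloor k/2\rfloor}B_{a,N-1}=z_1C_{k,N-1},\qquad \pi^{\lfloor k/2\rfloor}B_{a+1,N}=z_2C_{k,N},
\]
with $z_1\in H_{N-1}$ and $z_2\in H_N$. Since $C_{k,N-1}Y_{k,N}=C_{k,N}$, equation \eqref{eq:recursion} now gives
\[
\pi^{\lfloor k/2\rfloor}B_{a,N}=\big(z_1-q^{k+a-N}Uz_2U'\big)\,C_{k,N}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Delta}
If $\mu$ is a composition of $N$ with $k$ parts, then $x_\mu\in\Delta_k$.
\end{theorem}

\begin{proof}
We use induction on $k$, for all $N$ at once. The case $k=1$ is \eqref{eq:C1}. For $k\ge2$, let $a=\mu_1$ and $\mu'=(\mu_2,\ldots,\mu_k)$, so that $x_\mu=x_a\,\iota_a(x_{\mu'})$. By induction, there is $z\in H_{N-a}$ with
\[
\pi^{\lfloor (k-1)^2/4\rfloor}x_{\mu'}=C_{k-1,N-a}\,z .
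\]
Therefore $\pi^{\lfloor (k-1)^2/4\rfloor}x_\mu=B_{a,N}\,\iota_a(z)$. The theorem follows from Lemma \ref{lem:add-block} and the identity $\lfloor (k-1)^2/4\rfloor+\lfloor k/2\rfloor=\lfloor k^2/4\rfloor$.
\end{proof}

\subsection{The trace on $\Delta_k$}

It remains to estimate $\tau$ on a product of three of our lattices. The valuations that occur depend on a partition $\lam$ only through its size and the integer
\[
\beta(\lam)=\sum_{s\in\lam}(-1)^{c(s)},
\]
which is the number of black cells minus the number of white cells when the diagram is colored like a chessboard.

\begin{lemma}\label{lem:chess}
Let $\lam\vdash N$ and $\beta=\beta(\lam)$. Both products in \eqref{eq:eigen} have valuation at least $\frac12\big(N+(-1)^k\beta\big)$, and
\[
\nu(\gamma_\lam)=\tfrac12\big(N-\beta(2\beta-1)\big).
\]
\end{lemma}

\begin{proof}
Exactly $\frac12(N+(-1)^k\beta)$ cells have $c(s)\equiv k\pmod 2$. Each of them contributes a factor divisible by $\pi$, and all the other factors lie in $\OO$. This proves the first claim.

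The valuation $\nu(\gamma_\lam)$ is the number of even hook lengths of $\lam$. By \cite[Section 2.7]{JK}, this is the number of dominoes that must be removed from $\lam$ to reach its $2$-core, which is a staircase $(r,r-1,\ldots,1)$ with $r\ge0$. Removing a domino does not change $\beta$. So $\beta=1-2+3-\cdots\pm r$, which is $(r+1)/2$ for odd $r$ and $-r/2$ for even $r$. In both cases the size $r(r+1)/2$ of the staircase equals $\beta(2\beta-1)$.
\end{proof}

\begin{theorem}\label{thm:trace}
For $i=1,2,3$, let $A_i$ be an element of $\Delta_{k_i}$ or of $\Delta_{k_i}^\#$. Then
\[
\nu\big(\tau(A_1A_2A_3)\big)\ge\lfloor E\rfloor,\qquad\text{where}\quad E=N-\frac{k_1^2+k_2^2+k_3^2}{4}.
\]
\end{theorem}

\begin{proof}
Let $d$ be the number of indices $i$ for which $k_i$ is odd, and put
\[
m=\sum_{i=1}^3\lfloor k_i^2/4\rfloor=\frac{k_1^2+k_2^2+k_3^2-d}{4}.
\]
We can write $A_1A_2A_3=\pi^{-m}D_1D_2D_3\,z$, where $z\in H_N$ and each $D_i$ is one of the central elements $C_{k_i,N}$ and $C_{k_i,N}^\#$. Let $D_i(\lam)$ be the scalar by which $D_i$ acts on $S^\lam$. Theorem \ref{thm:schur} gives
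\[
\tau(A_1A_2A_3)=\sum_{\lam\vdash N}\pi^{-m}\,\frac{D_1(\lam)D_2(\lam)D_3(\lam)}{\gamma_\lam}\,\chi^\lam(z).
\]
We have $\chi^\lam(z)\in\OO$ and $\sum_i(-1)^{k_i}=3-2d$. By Lemma \ref{lem:chess}, the term of $\lam$ therefore has valuation at least
\[
-m+\frac{3N+(3-2d)\beta}{2}-\frac{N-\beta(2\beta-1)}{2}=E+\frac d4+\beta(\beta+1-d),
\]
where $\beta=\beta(\lam)$. As $\beta$ is an integer, $\beta(\beta+1-d)$ is at least $0$ if $d\le2$, and at least $-1$ if $d=3$. So every nonzero term has valuation at least $E-\frac14$. This valuation is an integer, hence at least $\lfloor E\rfloor$.
\end{proof}

We can now pass from $q=-1$ to $q=1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $G_i=u_iS_{\mu^i}u_i^{-1}$, where $u_i\in S_N$ and $\mu^i$ is a composition of $N$ with $k_i$ parts. Define
\[
A_i=\begin{cases}
T_{u_i}\,x_{\mu^i}\,T_{u_i^{-1}}&\text{if $\eps_i$ is trivial},\\[2pt]
T_{u_i}\,x_{\mu^i}^\#\,T_{u_i^{-1}}&\text{if $\eps_i=\sgn$}.
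\end{cases}
\]
Each $A_i$ lies in the $\ZZ[q]$-span of the $T_w$ and becomes $\sum_{g\in G_i}\eps_i(g)\,g$ at $q=1$. Hence $Z(q)=\tau(A_1A_2A_3)$ is a polynomial with integer coefficients, and
\[
Z(1)=F_\eps(G_1,G_2,G_3).
\]
By Theorem \ref{thm:Delta}, each $A_i$ lies in $\Delta_{k_i}$ or $\Delta_{k_i}^\#$. By Theorem \ref{thm:trace}, $Z(q)$ vanishes at $q=-1$ to order at least $e=\lfloor E\rfloor$. There is nothing to prove if $e\le0$. Otherwise, since $1+q$ is monic, $Z(q)=(1+q)^eW(q)$ with $W\in\ZZ[q]$. Thus $Z(1)=2^eW(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:latin}]
We start with (3). Put $k=n-r$, and let $P$ be the set of the $N=kn$ cells in the $k$ rows that remain to be filled. We may assume that a completion exists. Fix one, and view it as a map $f:P\to\{1,\ldots,n\}$. Group the cells of $P$ by row, by column and by their value under $f$, and let $G_1,G_2,G_3$ be the three resulting Young subgroups of the symmetric group on $P$. They have $k$, $n$ and $n$ blocks.

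The map $g_1\mapsto f\circ g_1$ is a bijection from $G_1$ onto the fillings of $P$ in which every row contains each symbol once. The map $g_2\mapsto f\circ g_2^{-1}$ is a bijection from $G_2$ onto the fillings of $P$ in which every column contains, once each, the symbols missing from that column of the rectangle. The completions are the fillings with both properties. Now
\[
f\circ g_1=f\circ g_2^{-1}\iff f\circ g_1g_2=f\iff g_1g_2\in G_3 .
\]
So the completions are in bijection with the solutions of $g_1g_2g_3=1$ with $g_i\in G_i$. We apply Theorem \ref{thm:main} with trivial characters. Since
\[
kn-\frac{k^2+2n^2}{4}=\frac{n^2-2nr-r^2}{4},
\]
this proves (3), and (1) is the case $r=0$.

For (2), let $r=0$ and consider the Latin square $f\circ g_1=f\circ g_2^{-1}$. The product of its row signs differs from that of $f$ by the factor $\sgn(g_1)$, and the product of its column signs differs from that of $f$ by $\sgn(g_2)$. Hence, for $\eps=(\sgn,\sgn,1)$, the number $F_\eps(G_1,G_2,G_3)$ is the difference in (2) up to sign, and Theorem \ref{thm:main} applies again.
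\end{proof}

\begin{remark}
The two-sided description of $\beta$ links our proof to the setting of \cite{LD}. The Grothendieck groups of projective modules of the algebras $H_N$ at $q=-1$ together form the basic representation of $\widehat{\mathfrak{sl}}_2$ \cite{LLT,Ari}. The pair $(N,\beta)$ records the numbers of cells of each color, and so labels a weight space. It also determines the $2$-core, and so labels a block. The estimate in the proof of Theorem \ref{thm:trace} is constant on each block.
\end{remark}

\section{Conclusion}

The first question left open is the constant in Corollary \ref{cor:latin}. Our bound is attained for $n\le3$, but for $2\le n\le11$ the true value $v_2(L_n)$ is always within $4$ of $\binom n2$. It is therefore plausible that $1/4$ can be replaced by $1/2$, up to terms of lower order. Our argument uses only the factor $1+q$ of the polynomial $Z(q)$, and we have not found a source for the remaining powers of $2$.

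One may also ask about odd primes $p$, for which the known values of $R_n$ show no comparable growth. A rough count, which we offer only as a heuristic, suggests why the method is special to $2$. At a primitive $p$-th root of unity, the three central elements and the denominators $\gamma_\lam$ together contribute an order of vanishing of about $2N/p$. The analogue of Theorem \ref{thm:Delta} loses about $\frac{k^2}{2}(1-\frac1p)$ for each of the three symmetrizers. For $N=n^2$ and $k=n$, the balance is $\frac{7-3p}{2p}\,n^2$, which is positive only for $p=2$.

Finally, the completions of an $(n-k)\times n$ Latin rectangle are the proper $k$-edge-colorings of a $k$-regular bipartite graph with $2n$ vertices. Part (3) of Corollary \ref{cor:latin} gives nothing once $k\le(2-\sqrt2)\,n$. It would be interesting to know whether the number of such colorings has $2$-adic valuation at least quadratic in $k$ for all $n\ge k$. A proof of Corollary \ref{cor:latin} that works directly with Latin squares, for instance by switching cycles, might shed light on both this question and the constant.

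\end{document}
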